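\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hn}{\mathbb H_n}
\newcommand{\LL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\wave}{e^{it\sqrt{\LL}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Sharp long-time Strichartz inequalities for the wave equation with the full Laplacian on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which Strichartz inequalities with exponents $p,r\ge2$ hold on $[0,T]$ for the wave equation with the full Laplacian on $\hn$, and we find the exact order of growth in $T$ of their constants. Only the case $n=1$, $r=\infty$ is left aside. The inequalities of Furioli, Melzi and Veneruso correspond to bounded constants. We also compute the order of the constant at each frequency, with no logarithmic loss, for all exponents if $n\le2$ and outside an explicit range if $n\ge3$. An arithmetic example shows that this last formula can fail in that range when $n\ge8$.
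\end{abstract}

\section{Introduction}

This paper concerns the long-time behaviour of the solution of the Cauchy problem
\begin{equation}\label{cau}
\partial_t^2u+\LL u=f,\qquad u(0)=u_0,\qquad \partial_tu(0)=u_1,
\end{equation}
where $\LL$ is the full Laplacian on the Heisenberg group $\hn$. We write $d=2n+1$ and $N=2n+2$ for the topological and the homogeneous dimension. By Duhamel's formula it is enough to study the group $\wave$.

Throughout the paper $p,r\in[2,\infty]$ and $(n,r)\ne(1,\infty)$. We put
\[
a=\frac1p,\qquad \theta=\frac12-\frac1r,\qquad \kappa=\min\Big\{n\theta,\frac12\Big\},\qquad \sigma=d\theta-\kappa,
\]
and $L^p_TX=L^p([0,T],X)$. Let $C_\rho(T)\in(0,\infty]$ be the best constant in
\[
\|\wave g\|_{L^p_T\dot B^{-\rho,2}_r}\le C_\rho(T)\,\|g\|_{L^2(\hn)},
\]
where the Besov norms are those associated with $\LL$ (see Section~\ref{LP}).

Two kinds of results are known. After the work of Bahouri, G\'erard and Xu \cite{BGX} on the Kohn-Laplacian, Furioli, Melzi and Veneruso \cite{FMV} proved that $C_\rho(T)$ is bounded in $T$ when
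\begin{equation}\label{old}
a=\theta/2,\qquad d\theta-a\le\rho\le N\theta-a .
\end{equation}
The same scheme has been applied to other groups and other equations \cite{dH,LS,SY}; see also \cite{BBG,BF} for norms which treat the central variable separately. On the other hand, $\LL$ is a Laplace--Beltrami operator. So, on intervals of length one, high frequencies satisfy the Euclidean inequalities in the larger range $a\le n\theta$ \cite{Ka,MSS,KT}, and iteration gives constants of size $T^a$.

Our main result covers all exponents and gives the true growth.

\begin{theo}\label{main}
Let $T\ge1$. The constant $C_\rho(T)$ is finite if and only if
\begin{equation}\label{range}
\max\{d\theta-a,\ (n+1)\theta\}\le\rho\le N\theta .
\end{equation}
In this case $C_\rho(T)\sim T^{\gamma}$, where
\[
\gamma=\gamma(p,r,\rho)=\max\Big\{0,\ \ a-\frac\theta2,\ \ a+\rho-N\theta,\ \ a+\sigma-\rho\Big\}.
\]
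Moreover, if two triples $(p_i,r_i,\rho_i)$ satisfy \eqref{range}, with exponents $\gamma_i$, and $(p_1,p_2)\ne(2,2)$, then
\begin{equation}\label{inhom}
\Big\|\int_0^te^{\pm i(t-t')\sqrt\LL}f(t')\,dt'\Big\|_{L^{p_1}_T\dot B^{-\rho_1,2}_{r_1}}\lesssim T^{\gamma_1+\gamma_2}\|f\|_{L^{p_2'}_T\dot B^{\rho_2,2}_{r_2'}}.
\end{equation}
\end{theo}

We have $\gamma=0$ exactly when $a\le\theta/2$ and $d\theta-a\le\rho\le N\theta-a$. Thus \eqref{old} and its consequences by Sobolev embedding are the only homogeneous inequalities of this form which are global in time. For solutions of finite energy we obtain the following statement, whose case $\gamma=0$ is \cite[Corollary~3]{FMV}.

\begin{coro}\label{energy}
Let $r<\infty$ and $T\ge1$. The solutions of \eqref{cau} satisfy
\[
\|u\|_{L^p_TL^r}\le C(T)\big(\|\sqrt\LL u_0\|_2+\|u_1\|_2+\|f\|_{L^1_TL^2}\big)
\]
with a finite constant if and only if \eqref{range} holds with $\rho=1$. The best constant is then comparable to $T^{\gamma(p,r,1)}$.
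\end{coro}

For example, take $n=2$ and $p=r=4$. Iterating the local inequality gives $T^{1/4}$, and interpolating the local inequalities with \eqref{old} gives $T^{1/6}$. The correct order is $T^{1/8}$. When $n=1$, such an interpolation already yields the upper bound for $C_\rho(T)$, and the new point of Theorem~\ref{main} is its optimality.

We deduce Theorem~\ref{main} from a finer result. For $\La,T>0$, let $A(\La,T)$ be the best constant in
\[
\|\wave g\|_{L^p_TL^r}\le A(\La,T)\|g\|_2,\qquad g=\mathbf 1_{[\La/2,2\La]}(\sqrt\LL)g .
\]
For $T\ge1$ define
\[
\cA(\La,T)=\begin{cases}
\La^{N\theta}\min\{T,\La^{-1}\}^a(1+\La T)^{(a-\theta/2)_+},&\La<1,\\[2pt]
\La^{d\theta-a}+\La^\sigma T^a(\La/T)^{\theta/2},&1\le\La\le T,\\[2pt]
\La^{d\theta-a}+\La^\sigma T^a(\La/T)^{(\kappa-a)_+/2},&\La\ge T.
\end{cases}
\]

\begin{theo}\label{freq}
Let $T\ge1$. We always have $A(\La,T)\gtrsim\cA(\La,T)$. The reverse inequality holds for $\La<1$, and it holds for every $\La$ unless
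\begin{equation}\label{gap}
\theta<a<\kappa-\theta .
\end{equation}
In particular, $A\sim\cA$ whenever $n\le2$, or $r\ge4$, or $p\le r$.
\end{theo}

In the example above this reads $A\sim\La+\La^{7/8}T^{1/8}$ for $\La\ge1$. So the Euclidean inequality survives with no loss up to times comparable to the frequency, and no longer. It is natural to expect that $A\sim\cA$ with no exception, but this is false.

\begin{prop}\label{arith}
Let $n\ge8$, $p=16/3$ and $r=16/7$. Then for all large $\La\in4^{\N}$
\[
A(\La,\La^{9/5})\gtrsim\La^{1/160}\cA(\La,\La^{9/5}).
\]
\end{prop}

The analogous problem for the Schr\"odinger equation on tori and waveguides is studied in \cite{DGG,DDMYY}. Square function estimates for the wave group of the Kohn-Laplacian, a different question, are proved in \cite{MNSS}.

Several of our tools are borrowed. The dyadic splitting in time comes from \cite{KT}, and the Whitney decomposition into transversal pairs from \cite{TVV}. Interpolation in the order of the Laguerre functions is a classical way to estimate spectral projections (see \cite{Th}). Combining such projections with Minkowski's inequality goes back to \cite{Mu}, and is also used in \cite{BBG,BF}. Proposition~\ref{arith} adapts the known example of a sum $\sum b_ke^{it\sqrt k}$ supported on the squares (see \cite{Gu}).

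Upper bounds are proved in Sections~\ref{Disp} and~\ref{Str}, and lower bounds in Section~\ref{Sharp}.

\section{Notation and preliminaries}

The constants implied by $\lesssim$ and $\sim$ depend only on $n$, on the exponents and on fixed cut-off functions. For the standard facts below we refer to \cite[Section 2]{FMV} and \cite{Th}.

We realize $\hn$ as $\C^n\times\R$, with product $(z,s)(z',s')=(z+z',s+s'+2\,\mathrm{Im}\,z\cdot\bar z')$. With $X_j=\partial_{x_j}+2y_j\partial_s$, $Y_j=\partial_{y_j}-2x_j\partial_s$ and $S=\partial_s$, the Kohn-Laplacian and the full Laplacian are
\[
\Delta=-\sum_{j=1}^n(X_j^2+Y_j^2),\qquad \LL=\Delta-S^2 .
\]
For $m\in\N=\{0,1,\dots\}$ we always write $M=2m+n$. Every $g\in L^2(\hn)$ has an expansion
\[
g(z,s)=\sum_m\int_\R e^{-i\la s}g_{m,\la}(z)\,d\la,\qquad \|g\|_2^2=2\pi\sum_m\int_\R\|g_{m,\la}\|_{L^2(\C^n)}^2\,d\la,
\]
where $\Delta$ acts on $e^{-i\la s}g_{m,\la}$ as the scalar $4M|\la|$. A bounded function $F(m,\la)$ defines the operator which multiplies $g_{m,\la}$ by $F(m,\la)$. We call it a multiplier and denote it again by $F$. The symbol of $\sqrt\LL$ is
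\[
\tau=\tau(m,\la)=\sqrt{4M|\la|+\la^2},
\]
and for $\la>0$
\begin{equation}\label{der}
\partial_\la\tau=\frac{2M+\la}{\tau},\qquad\partial_\la^2\tau=-\frac{4M^2}{\tau^3}.
\end{equation}

For $\alpha\in\C$, the Laguerre functions $\ell_m^\alpha(x)=L_m^{(\alpha)}(x)e^{-x/2}$ are given by
\begin{equation}\label{gen}
\sum_m\ell^\alpha_m(x)w^m=(1-w)^{-\alpha-1}e^{-x\zeta(w)},\qquad \zeta(w)=\frac{1+w}{2(1-w)},\quad|w|<1 .
\end{equation}
They are polynomials in $\alpha$. Let $c_j^\alpha=\prod_{k=1}^j(1+\alpha/k)$ be the Taylor coefficients of $(1-w)^{-\alpha-1}$. Then
\begin{equation}\label{shift}
\ell_m^\alpha=\sum_{k=0}^mc_{m-k}^{\alpha-\alpha'-1}\,\ell_k^{\alpha'},\qquad |c_j^{iy}|\le e^{\pi|y|/2}\quad(y\in\R).
\end{equation}
A multiplier $F$ with bounded support is the right convolution with
\begin{equation}\label{ker}
\check F(z,s)=\omega_n\sum_m\int_\R F(m,\la)e^{-i\la s}\ell_m^{n-1}(2|\la||z|^2)|\la|^n\,d\la,
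\end{equation}
where $\omega_n=2^{n-1}\pi^{-n-1}$. We have $\|\check F\|_2^2=\omega_n\sum_mc_m^{n-1}\int|F|^2|\la|^nd\la$, and $c_m^{n-1}=\ell_m^{n-1}(0)\sim M^{n-1}$.

We need two known estimates. The first is the bound for the eigenfunctions of the twisted Laplacian in \cite[Theorem 1]{KR}. After rescaling, it gives
\begin{equation}\label{KR}
\|g_{m,\la}\|_{L^r(\C^n)}^2\lesssim|\la|^{2n\theta}M^{2n\theta-1}\|g_{m,\la}\|_{L^2(\C^n)}^2\qquad\text{if } n\theta\ge\tfrac12 .
\end{equation}
The second is the local Strichartz inequality.

\begin{lem}\label{local}
Let $\La\ge1$, and let $g$ have its spectrum in a fixed region $\tau\sim\La$. Then $\|\wave g\|_{L^p_1L^r}\lesssim\La^{d\theta-\min\{a,\kappa\}}\|g\|_2$.
\end{lem}

\begin{proof}
Let $\psi\in C_c^\infty(0,\infty)$. On a compact Riemannian manifold of dimension $d=2n+1$, with Laplacian $L$, the kernel of $e^{it\sqrt L}\psi(\sqrt L/\La)$ is $O(\La^d(1+\La|t|)^{-n})$ for $|t|\le t_0$, where $t_0>0$ is small. This is the standard consequence of the parametrix for $e^{it\sqrt L}$; see \cite{Ka,MSS} and \cite[Chapter 4]{So}. It applies to the quotient of $\hn$ by a lattice.

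To pass to $\hn$, write $e^{it|\tau|}\psi(|\tau|/\La)=h_1(\tau)+h_2(\tau)$. Here $\widehat{h_1}$ is obtained by multiplying the Fourier transform by an even cut-off, equal to $1$ on $[-2t_0,2t_0]$ and supported in $[-3t_0,3t_0]$. By finite propagation speed, $h_1$ gives the same kernel on both manifolds if $t_0$ is small. The function $h_2$ stays in a bounded subset of $\mathcal S(\R)$, so it gives a bounded kernel on both. The kernel estimate therefore holds on $\hn$.

Now \cite[Theorem 1.2]{KT} gives the lemma for $a\le\kappa$, and H\"older's inequality in time gives it for $a>\kappa$.
\end{proof}

\section{Littlewood--Paley decompositions and Besov spaces}\label{LP}

Fix a smooth $R\ge0$, supported in $[\frac14,4]$, with $\sum_jR(2^{-2j}x)=1$ for $x>0$. As in \cite{FMV}, set
\[
P_j=R(2^{-2j}\LL),\qquad\|u\|_{\dot B^{\rho,2}_r}=\Big(\sum_{j\in\Z}2^{2j\rho}\|P_ju\|_r^2\Big)^{1/2}.
\]
We claim that
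\begin{equation}\label{sup}
C_\rho(T)\sim\sup_{\La\in2^\Z}\La^{-\rho}A(\La,T).
\end{equation}
The upper bound is Minkowski's inequality, since $p\ge2$. For the lower bound, note that $g=(P_{j-1}+P_j+P_{j+1})g$ if the spectrum of $g$ lies in $2^{j-1}\le\tau\le2^{j+1}$. The corresponding supremum for $\cA$ is elementary.

\begin{lem}\label{calc}
For $T\ge1$, the quantity $\sup_{\La\in2^\Z}\La^{-\rho}\cA(\La,T)$ is comparable to $T^\gamma$ if \eqref{range} holds, and is infinite otherwise.
\end{lem}

\begin{proof}
On each of the four intervals determined by $1/T$, $1$ and $T$, every term of $\La^{-\rho}\cA$ is comparable to a monomial in $\La$. Boundedness as $\La\to0$ means $\rho\le N\theta$. Boundedness as $\La\to\infty$ means $\rho\ge d\theta-a$ and $\rho\ge\sigma+(\kappa-a)_+/2$, that is, $\rho\ge\max\{d\theta-a,\sigma\}$. This is the first inequality in \eqref{range}, because $\sigma=\max\{(n+1)\theta,d\theta-\frac12\}$ and $a\le\frac12$.

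Under \eqref{range}, it remains to evaluate at $\La=1/T$, $1$ and $T$. The values are comparable to $T^{a+\rho-N\theta}$, $T^{(a-\theta/2)_+}$ and $T^{d\theta-a-\rho}+T^{a+\sigma-\rho}$, and $T^{d\theta-a-\rho}\le1$.
\end{proof}

We need a finer decomposition. A \emph{block at frequency $\La$} is a set
\[
Q=\{(m,\la):K/8\le M\le8K,\ \mu/2\le|\la|\le2\mu\},\qquad K,\mu\in2^\Z,
\]
which meets $\{\La/2\le\tau\le2\La\}$. For such a block
\begin{equation}\label{block}
K\gtrsim1,\qquad K\mu+\mu^2\sim\La^2,\qquad\mu\lesssim\min\{\La,\La^2\}.
\end{equation}
Fix $b\in C_c^\infty(\frac14,4)$ with $0\le b\le1$ and $b=1$ on $[\frac12,2]$. Put
\[
\beta_Q(m,\la)=\mathbf 1_{[K/8,8K]}(M)\,b(|\la|/\mu),\qquad\beta_\La=\sum_Q\beta_Q,
\]
where the sum runs over the blocks at frequency $\La$. These multipliers are uniformly bounded and supported where $\tau\sim\La$. Moreover $\beta_\La\ge1$ where $\La/2\le\tau\le2\La$.

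Suppose $r<\infty$. The Littlewood--Paley theorem for $\Delta$ \cite[Proposition 5]{FMV}, the one-dimensional one in the variable $s$, and Minkowski's inequality give
\[
\|u\|_{L^p_TL^r}^2\lesssim\sum_{k,l}\big\|R(2^{-2k}\Delta)R(-2^{-2l}S^2)u\big\|_{L^p_TL^r}^2 .
\]
The term $(k,l)$ has its spectrum in the block with $\mu=2^l$ and $K=2^{2k-l-2}$. By almost orthogonality in $L^2$, it suffices to bound $\wave g$ when the spectrum of $g$ lies in one block, uniformly in the block.

Accordingly, we let $\beta=\beta_Q$ if $r<\infty$ and $\beta=\beta_\La$ if $r=\infty$, and we set $U(t)=\wave\beta^{1/2}$. In both cases
\begin{equation}\label{red}
A(\La,T)\lesssim\sup_\beta\|U\|_{L^2\to L^p_TL^r}.
\end{equation}

\section{Dispersive estimates}\label{Disp}

The dispersive estimates of \cite{BGX,FMV} use a pointwise bound for $x(\ell_m^{\alpha})'(x)$. We need $\re\alpha=0$, where no uniform bound of this kind holds, since $\ell^0_m(x)$ behaves like $J_0(2\sqrt{mx})$. We use instead the Wiener norm $\|h\|_W=\|\widehat h\|_{L^1(\R)}$.

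\begin{lem}\label{wiener}
Let $\chi\in C_c^\infty(0,\infty)$. Uniformly in $m\in\N$ and $y\ge0$,
\[
\|\chi\,\ell_m^\alpha(y\,\cdot)\|_W\lesssim e^{2|\alpha|}\quad(\alpha\in i\R),\qquad\|\chi\,\ell_m^{n-1}(y\,\cdot)\|_W\lesssim M^{n-1}.
\]
\end{lem}

\begin{proof}
The second bound follows from the first by \eqref{shift} with $\alpha'=0$, since the $c_j^{n-2}$ are nonnegative and $\sum_{j\le m}c_j^{n-2}=c_m^{n-1}$.

The Wiener norm is invariant under modulations and is dominated by the $H^1$ norm. Hence, for some $c>0$,
\[
\|\chi(x)e^{-\xi x}\|_W+\|x\chi(x)e^{-\xi x}\|_W\lesssim e^{-c\re\xi}\qquad(\re\xi\ge0).
\]
This settles the case $m=0$. For $m\ge1$, apply Cauchy's formula to \eqref{gen} on the circle $w=\frac m{m+1}e^{i\phi}$. Since $|w|^{-m}\le e$, we have to bound the Wiener norm of
\[
\int_{-\pi}^{\pi}G(\phi)e^{-im\phi}\,d\phi,\qquad G(\phi)=(1-w)^{-\alpha-1}\chi(x)e^{-yx\zeta(w)}.
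\]
Put $\delta=m^{-1}+|\phi|$. Then $|1-w|\sim\delta$, $\re\zeta(w)\sim(m\delta^2)^{-1}$ and $|\zeta'(w)|\sim\delta^{-2}$. So, with a new $c>0$,
\[
\|G(\phi)\|_W\lesssim e^{2|\alpha|}\delta^{-1}e^{-cy/(m\delta^2)},\qquad\|G'(\phi)\|_W\lesssim e^{2|\alpha|}(\delta^{-2}+y\delta^{-3}).
\]
Let $\phi_0=m^{-1}+(y/m)^{1/2}$. The integral of $\delta^{-1}e^{-cy/(m\delta^2)}$ over $|\phi|\le\phi_0$ is $O(1)$. Indeed, if $y\le1/m$ then $\phi_0\le2/m$, and otherwise $\delta\le3(y/m)^{1/2}$ on this interval.

On $\phi_0\le|\phi|\le\pi$ we integrate by parts once. Including the boundary terms, the contribution is at most a constant times
\[
e^{2|\alpha|}\Big(\frac1{m\phi_0}+\frac y{m\phi_0^2}\Big)\le2e^{2|\alpha|}.\qedhere
\]
\end{proof}

Let $Q$ be a block at frequency $\La$. By \eqref{der}, \eqref{block} and van der Corput's lemma \cite[Chapter VIII]{St}, for $M\sim K$ and every interval $J\subset[\mu/4,4\mu]$ we have
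\begin{equation}\label{vdc}
\sup_{s\in\R}\Big|\int_Je^{i(t\tau-s\la)}d\la\Big|\lesssim\min\Big\{\mu,\frac{\La^{3/2}}{K|t|^{1/2}}\Big\}\lesssim\frac{\La^2}{K}(1+\La|t|)^{-1/2}.
\end{equation}
Define
\[
k_t^\alpha(z,s)=\omega_n\sum_m\int_\R e^{i(t\tau-s\la)}\beta_Q(m,\la)\,\ell_m^\alpha(2|\la||z|^2)|\la|^n\,d\la .
\]
By \eqref{ker}, $k_t^{n-1}$ is the kernel of $\wave\beta_Q$.

\begin{prop}\label{disp}
For $\alpha\in i\R$,
\begin{equation}\label{imag}
\|k_t^\alpha\|_\infty\lesssim e^{2|\alpha|}\mu^n\La^2(1+\La|t|)^{-1/2}.
\end{equation}
Moreover, for $\beta=\beta_Q$, and also for $\beta=\beta_\La$ if $n\ge2$,
\begin{equation}\label{l1}
\|\wave\beta\|_{L^1\to L^\infty}\lesssim\min\{\La^d,\La^N\}(1+\La|t|)^{-1/2}.
\end{equation}
\end{prop}

\begin{proof}
By symmetry we may consider $\la>0$ only. The amplitude is $\mu^n\chi(\la/\mu)\ell_m^\alpha(y\la/\mu)$, with $\chi(x)=x^nb(x)$ and $y=2\mu|z|^2$. Write it as a Fourier integral in $\la$, and apply Lemma~\ref{wiener} and \eqref{vdc}. There are $O(K)$ values of $m$, so we obtain \eqref{imag} and
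\[
\|k_t^{n-1}\|_\infty\lesssim\mu(K\mu)^{n-1}\La^2(1+\La|t|)^{-1/2}.
\]
By \eqref{block} this gives \eqref{l1} for one block. If $n\ge2$, the sum over the blocks is geometric in both $\mu$ and $K\mu$.
\end{proof}

\section{Strichartz inequalities}\label{Str}

We prove the upper bound in Theorem~\ref{freq} in three cases, and then pass to Theorem~\ref{main}.

\subsection*{Low frequencies, and the case $a\le\theta/2$}

Interpolation of \eqref{l1} with the $L^2$ bound gives
\[
\|U(t)U(t')^*\|_{L^{r'}\to L^r}\lesssim\min\{\La^d,\La^N\}^{2\theta}(1+\La|t-t'|)^{-\theta}.
\]
We apply Young's inequality in time, or the Hardy--Littlewood--Sobolev inequality if $2a=\theta>0$ and $\La T>1$. By \eqref{red},
\[
A(\La,T)\lesssim\min\{\La^d,\La^N\}^{\theta}\min\{T,\La^{-1}\}^a(1+\La T)^{(a-\theta/2)_+}.
\]
This is the required bound if $\La<1$ or $a\le\theta/2$. From now on we suppose $\La\ge1$ and $a>\theta/2$.

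\subsection*{The case $a\ge\kappa-\theta$}

Fix $\eta_0\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and let $\eta(t)=\eta_0(t)-\eta_0(2t)$. For $D=2,4,8,\dots$ put
\[
B_DF(t)=\int_\R\eta\Big(\frac{t-t'}D\Big)U(t)U(t')^*F(t')\,dt',
\]
and define $B_1$ in the same way with $\eta_0(t-t')$. Let $\|B_D\|_{p,r}$ be the norm from $L^{p'}(\R,L^{r'})$ to $L^p(\R,L^r)$. Then
\begin{equation}\label{TT}
\|U\|_{L^2\to L^p_TL^r}^2\le\sum_{1\le D\le2T}\|B_D\|_{p,r}.
\end{equation}

Cut $\R$ into intervals of length $D$. Each of them interacts through $B_D$ with boundedly many others. Since $p'\le p$, it suffices to estimate $B_D$ between two such intervals. H\"older's inequality then gives
\begin{equation}\label{hol}
\|B_D\|_{p,r}\lesssim D^{2(1/p-1/p_0)}\|B_D\|_{p_0,r}\qquad(2\le p\le p_0).
\end{equation}
Writing the time cut-off as a Fourier integral and using Lemma~\ref{local} on unit intervals, we also get
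\begin{equation}\label{iter}
\|B_D\|_{p,r}\lesssim D^{2a}\La^{2(d\theta-\min\{a,\kappa\})}.
\end{equation}
The gain over these elementary bounds comes from the next estimate.

\begin{prop}\label{key}
If $a=\kappa-\theta$ and $D\ge2$, then $\|B_D\|_{p,r}\lesssim\La^{2\sigma}D^{2a}(\La/D)^\theta$.
\end{prop}

\begin{proof}
In the $(\theta,a)$ plane, the set $a=\kappa-\theta$ is the polygonal line through
\[
(0,0),\qquad\Big(\frac1{2n},\frac{n-1}{2n}\Big),\qquad\Big(\frac12,0\Big).
\]
The exponents of $\La$ and $D$ in the claimed bound are affine on each segment. At the first vertex the claim is the $L^2$ bound for $U(t)$, and at the last it is \eqref{l1}. This settles the cases $r=\infty$ and $n=1$. By interpolation it remains to treat the middle vertex, with $n\ge2$ and $\beta=\beta_Q$. There $p=r=2n/(n-1)$, and the claim is
\begin{equation}\label{mid}
\|B_D\|_{r,r}\lesssim\La^{1+\frac3{2n}}D^{1-\frac3{2n}}.
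\end{equation}

Let $B_D^\alpha$ be the convolution on $\R\times\hn$ with $\eta(t/D)k_t^\alpha$. This family is polynomial in $\alpha$, and $B_D^{n-1}=B_D$. By \eqref{imag},
\[
\|B_D^\alpha\|_{L^1\to L^\infty}\lesssim e^{2|\alpha|}\mu^n\La^{3/2}D^{-1/2}\qquad(\re\alpha=0).
\]
Now let $\alpha=n+iy$. By \eqref{shift} with $\alpha'=n-1$, the function $k_t^\alpha$ is the kernel of the multiplier
\[
(k,\la)\longmapsto\sum_{m\ge k}c_{m-k}^{iy}\,\beta_Q(m,\la)e^{it\tau(m,\la)}.
\]
Plancherel's theorem in $t$ gives
\[
\|B_D^\alpha\|_{L^2\to L^2}\le e^{\pi|y|/2}\sup_{\la,\tau'}\sum_m\beta_Q(m,\la)\,D\,\big|\widehat\eta\big(D(\tau'-\tau(m,\la))\big)\big| .
\]
On the support of $\beta_Q$ we have $\tau(m+1,\la)-\tau(m,\la)\sim\mu/\La$. So the sum is $\lesssim D+\La/\mu\lesssim D\La/\mu$.

Stein's interpolation theorem in the strip $0\le\re\alpha\le n$ now yields
\[
\|B_D\|_{r,r}\lesssim\big(\mu^n\La^{3/2}D^{-1/2}\big)^{\frac1n}\big(D\La/\mu\big)^{1-\frac1n}=\mu^{\frac1n}\La^{1+\frac1{2n}}D^{1-\frac3{2n}}.
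\]
Since $\mu\lesssim\La$, this is \eqref{mid}.
\end{proof}

Let $a\ge\kappa-\theta$, and let $V(T)$ denote the second term of $\cA(\La,T)$. We claim that
\[
\|B_D\|_{p,r}\lesssim V(D)^2\qquad(D\ge2).
\]
For $D\ge\La$ this follows from Proposition~\ref{key} and \eqref{hol}. For $D\le\La$ and $a\ge\kappa$ it is \eqref{iter}. For $D\le\La$ and $\kappa-\theta\le a\le\kappa$, we interpolate at fixed $r$ between Proposition~\ref{key} and the case $a=\kappa$ of \eqref{iter}.

The function $V(D)^2$ is continuous and piecewise a power of $D$. Its exponents are $2a-\theta$ and $2a-(\kappa-a)_+$, both at least $2a-\theta>0$. Hence $\sum_{D\le2T}V(D)^2\lesssim V(T)^2$. Finally, \eqref{iter} gives $\|B_1\|_{p,r}\lesssim\La^{2(d\theta-a)}+V(1)^2$. By \eqref{red} and \eqref{TT} we conclude that $A\lesssim\cA$.

\subsection*{The case $a\le\theta$, $a<\kappa-\theta$}

Here $r<p$ and $a<\frac14$. We first prove an estimate in the variables $t$ and $s$ alone. For $c(m,\la)$ supported in $Q\cap\{\la>0\}$, let
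\[
Ec(t,s)=\sum_m\int e^{i(t\tau-s\la)}c(m,\la)\,d\la,\qquad\|c\|^2=\sum_m\int|c(m,\la)|^2d\la .
\]

\begin{lem}\label{scalar}
If $\theta/2<a\le\theta$ and $a<\frac12-\theta$, then
\[
\|Ec\|_{L^p_TL^r(\R)}^2\lesssim\big(\La^{6a}\mu^{2\theta}K(K\mu)^{-4a}+\La^{3\theta}T^{2a-\theta}\big)\|c\|^2 .
\]
\end{lem}

\begin{proof}
The ratio $\xi=M/\la$ lies in $I_0=[K/(16\mu),16K/\mu]$. Consider the dyadic subintervals $I$ of $I_0$ of length $\eps|I_0|$, with $\eps\ge\eps_0=\min\{1,1/K\}$. Let $c_I$ be the restriction of $c$ to $\{\xi\in I\}$. For each $\la$ there are $O(\eps K)$ values of $m$ with $\xi\in I$. So Plancherel's theorem and Bernstein's inequality give
\begin{equation}\label{fixed}
\|Ec_I(t)\|_{L^{r_1}(\R)}^2\lesssim\eps K\mu^{2\theta_1}\|c_I\|^2,\qquad\theta_1=\tfrac12-\tfrac1{r_1}\in[0,\tfrac12].
\end{equation}
Write $I\approx I'$ if $I$ and $I'$ have the same length, are not adjacent, and have adjacent parents. The Whitney decomposition of $I_0\times I_0$, stopped at the scale $\eps_0$, gives
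\begin{equation}\label{whit}
\|Ec\|_{L^p_TL^r}^2\lesssim\sum_{\eps\ge\eps_0}\ \sum_{\substack{I\approx I'\\|I|=\eps|I_0|}}\|Ec_I\,Ec_{I'}\|_{L^{p/2}_TL^{r/2}}+\sum_{|I|=\eps_0|I_0|}\|Ec_I\|_{L^p_TL^r}^2 .
\end{equation}

Take first $|I|=\eps_0|I_0|$, and consider the operator $E$ restricted to $\{\xi\in I\}$. Its $TT^*$ operator between times $t'$ and $t'+t$ is bounded on $L^2(\R)$, by \eqref{fixed}. Its kernel is $O(\La^{3/2}|t|^{-1/2})$, by \eqref{vdc}. So its norm from $L^{r'}$ to $L^r$ is $O(\La^{3\theta}|t|^{-\theta})$. Since $2a>\theta$, Young's inequality bounds the last sum in \eqref{whit} by $\La^{3\theta}T^{2a-\theta}\|c\|^2$.

Now let $I\approx I'$. By \eqref{der}, $\partial_\la\tau=v(\xi)$ with $v(\xi)=(2\xi+1)(4\xi+1)^{-1/2}$. On $I_0$ we have
\[
v'(\xi)=4\xi(4\xi+1)^{-3/2}\sim K\mu^2\La^{-3}.
\]
Fix $m$ and $m'$, and consider the map
\[
(\la,\la')\longmapsto\big(\tau(m,\la)+\tau(m',\la'),\ \la+\la'\big)
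\]
on the rectangle where $\xi\in I$ and $\xi'\in I'$. Its Jacobian $v(\xi)-v(\xi')$ has constant sign and size $\eps K^2\mu\La^{-3}$. The first component is therefore monotone on each segment $\la+\la'=\mathrm{const}$, and the map is injective.

Moreover, $(M+M')/(\la+\la')$ lies in the convex hull of $I\cup I'$. So, once $\la+\la'$ is given, there are $O(\eps K)$ choices for $M+M'$, and $O(\eps K^2)$ choices for $(m,m')$. Plancherel's theorem in $(t,s)$ and the Cauchy--Schwarz inequality yield
\begin{equation}\label{bil}
\|Ec_I\,Ec_{I'}\|_{L^2(\R^2)}^2\lesssim\frac{\eps K^2}{\eps K^2\mu\La^{-3}}\|c_I\|^2\|c_{I'}\|^2=\frac{\La^3}\mu\|c_I\|^2\|c_{I'}\|^2 .
\end{equation}
By our hypotheses, $\theta_1=(\theta-a)/(1-4a)$ belongs to $[0,\frac12]$, and
\[
(\theta,a)=4a\,(\tfrac14,\tfrac14)+(1-4a)(\theta_1,0).
\]
Bilinear interpolation between \eqref{bil} and \eqref{fixed} therefore gives
\[
\|Ec_I\,Ec_{I'}\|_{L^{p/2}_TL^{r/2}}\lesssim(\La^3/\mu)^{2a}(\eps K)^{1-4a}\mu^{2(\theta-a)}\|c_I\|\,\|c_{I'}\| .
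\]
Each $I$ has boundedly many partners $I'$, and $1-4a>0$. Summing in \eqref{whit} completes the proof.
\end{proof}

We shall prove that
\begin{equation}\label{third}
A(\La,T)^2\lesssim\La^{2(d\theta-a)}+\La^{2\sigma}T^{2a}(\La/T)^\theta .
\end{equation}
The right-hand side is $\lesssim\cA^2$, because $\theta<\kappa-a$.

Suppose first that $n\theta\ge\frac12$, so that $2\sigma=2d\theta-1$. Let $g$ have its spectrum in a block $Q$; by symmetry we may assume $\la>0$ there. Since $p\ge r$, we can estimate the $L^p_TL^r_{z,s}$ norm by the $L^r_zL^p_TL^r_s$ norm. For each $z$ we apply Lemma~\ref{scalar} to $c(m,\la)=g_{m,\la}(z)$. Minkowski's inequality and \eqref{KR} then give
\begin{align*}
\|\wave g\|_{L^p_TL^r}^2&\lesssim\big(\La^{6a}\mu^{2\theta}K(K\mu)^{-4a}+\La^{3\theta}T^{2a-\theta}\big)\mu^{2n\theta}K^{2n\theta-1}\|g\|_2^2\\
&=\big(\La^{6a}\mu^{2\theta}(K\mu)^{2n\theta-4a}+\La^{3\theta}T^{2a-\theta}\mu(K\mu)^{2n\theta-1}\big)\|g\|_2^2 .
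\end{align*}
Both powers of $K\mu$ are nonnegative. The bounds $K\mu\lesssim\La^2$ and $\mu\lesssim\La$, with the reduction of Section~\ref{LP}, prove \eqref{third}.

If $n\theta<\frac12$, the point $(2n\theta)^{-1}(\theta,a)$ satisfies the hypotheses of the case just treated. The exponents in \eqref{third} are linear on the segment joining this point to the origin. So \eqref{third} follows by interpolation with the conservation of the $L^2$ norm.

The three cases cover all exponents outside \eqref{gap}. The upper bound in Theorem~\ref{freq} is proved.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{main} and Corollary~\ref{energy}]
Assume \eqref{range}. We first show that
\begin{equation}\label{unif}
A(\La,T)\lesssim\La^\rho T^\gamma\qquad(\La\in2^\Z).
\end{equation}
If $\La<1$, or if \eqref{gap} does not hold, this follows from Theorem~\ref{freq} and Lemma~\ref{calc}.

Suppose that $\La\ge1$ and that \eqref{gap} holds. Keep $r$ fixed. At the two values $a=\theta$ and $a=\kappa-\theta$, Theorem~\ref{freq} applies, and it gives
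\begin{equation}\label{crit}
A(\La,T)\lesssim\La^{d\theta-a}T^{a-\theta/2}.
\end{equation}
Indeed, for $\La\le T$ we have $V(T)=\La^{d\theta-\kappa+\theta/2}T^{a-\theta/2}$, with $\kappa-\theta/2\ge a$. For $\La\ge T$ we have
\[
V(T)=\La^{d\theta-a}T^a(\La T)^{-(\kappa-a)/2}\le\La^{d\theta-a}T^{a-\theta}.
\]
By interpolation, \eqref{crit} holds for all the intermediate values of $a$. This gives \eqref{unif}, because $\rho\ge d\theta-a$ and $\gamma\ge a-\theta/2$.

By \eqref{sup} and \eqref{unif}, $C_\rho(T)\lesssim T^\gamma$. Next, compose \eqref{unif} with its dual. Since $p_2'<p_1$, the Christ--Kiselev lemma \cite{CK} allows us to restrict the time integral to $t'<t$. This proves \eqref{inhom} for each $P_jf$, and we sum by Minkowski's inequality, using $p_2'\le2\le p_1$.

Finally, for $r<\infty$ the Littlewood--Paley theorem for $\LL$ \cite[Proposition 5]{FMV} and \eqref{unif} with $\rho=1$ give
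\[
\|e^{\pm it\sqrt\LL}\LL^{-1/2}g\|_{L^p_TL^r}\lesssim T^{\gamma(p,r,1)}\|g\|_2 .
\]
Duhamel's formula and Minkowski's inequality then yield the estimate of Corollary~\ref{energy}.
\end{proof}

\section{About the sharpness of the Strichartz inequalities}\label{Sharp}

All our examples rest on one observation. Let $\Omega$ be a set of pairs $(m,\la)$ with $M\sim K$, $\la\sim\mu$ and $\La/2\le\tau\le2\La$. Let $g$ be the kernel \eqref{ker} of $\mathbf 1_\Omega$. Call $(t,s)$ \emph{coherent} if the phases $t\tau-s\la$, for $(m,\la)\in\Omega$, all lie within distance $1$ of a common value modulo $2\pi$.

The power series of the Laguerre polynomials shows that $\ell_m^{n-1}(x)\ge\frac12c_m^{n-1}$ for $0\le x\le c/M$. So, at a coherent point,
\[
|\wave g(z,s)|\gtrsim\|g\|_2^2\qquad\text{for }|z|^2\le c'/(K\mu).
\]
Suppose there is a set of times $t\in[0,T]$ of measure $\gtrsim\nu_1$, for each of which the coherent values of $s$ have measure $\gtrsim\nu_2$. Then
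\begin{equation}\label{coh}
A(\La,T)\gtrsim\|g\|_2\,(K\mu)^{-n/r}\nu_1^a\,\nu_2^{1/r}.
\end{equation}
Below, $c_0$ is a small fixed constant.

\begin{lem}\label{packet}
Let $\La,T>0$, and let $K\in n+2\N$ with $K\lesssim\max\{1,\La\}$. Define $\mu>0$ by $4K\mu+\mu^2=\La^2$, so that $\mu\sim\min\{\La,\La^2\}$. Put
\[
\eps=c_0(1+TK^2\mu^2\La^{-3})^{-1/2},\qquad Y=\frac{c_0}{\eps K}.
\]
Then
\begin{equation}\label{low}
A(\La,T)\gtrsim\mu^{(n+1)\theta}K^{n\theta}\eps^{1/2}\,T^a\min\{1,Y\}^a\max\{1,Y\}^{1/r}.
\end{equation}
Moreover, $A(\La,1/\La)\gtrsim\La^{d\theta-a}$ for $\La\ge1$.
\end{lem}

\begin{proof}
We have $\tau=Mh(\la/M)$ with $h(x)=\sqrt{4x+x^2}$. Put $x_0=\mu/K$ and
\[
\Omega=\{(m,\la):K\le M\le3K/2,\ |\la-x_0M|\le\eps\mu\}.
\]
Then $\La/2\le\tau\le2\La$ on $\Omega$, and $\|g\|_2^2\sim K^n\mu^{n+1}\eps$.

Write $s=h'(x_0)t+y/x_0$, and let $w=h(x_0)-x_0h'(x_0)=2\mu/\La$. By Taylor's formula in $\la$ and \eqref{der}, for $0\le t\le T$ we have on $\Omega$
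\[
t\tau-s\la=M(wt-y)-\frac y{x_0}(\la-x_0M)+O(c_0^2).
\]
All the integers $M$ have the same parity. Hence $(t,s)$ is coherent whenever
\[
|y|\le Y,\qquad\dist(wt-y,\pi\Z)\le c_0/K .
\]
Note that $Y\ge c_0/K$. If $\dist(wt,\pi\Z)\le Y$, these values of $y$ have measure $\gtrsim\max\{1,Y\}/K$. So we may take $\nu_2=\max\{1,Y\}/\mu$. The times $t\in[0,T]$ with this property have measure $\gtrsim\nu_1=T\min\{1,Y\}$. Now \eqref{coh} gives \eqref{low}.

For the last assertion take $K\sim\La$ and $T=1/\La$. Then $\eps\sim1$, $w\sim1$ and $Y\sim1/\La$. All $t\in[0,c/\La]$ have the required property, so we may take $\nu_1=1/\La$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{freq}]
Let first $\La<1$, and take $K=n$. Then $\eps\sim(1+\La T)^{-1/2}$, and \eqref{low} gives
\[
A(\La,T)\gtrsim\La^{N\theta}T^a(1+\La T)^{-\theta/2}.
\]
Since $A$ is nondecreasing in $T$, we may also use this with $\min\{T,\La^{-1}\}$ in place of $T$. The two bounds together give $A\gtrsim\cA$.

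Now let $\La\ge1$. The term $\La^{d\theta-a}$ is supplied by the last assertion of Lemma~\ref{packet}. For the second term, note that if $K^2\gtrsim\La/T$ then $\eps\sim K^{-1}(\La/T)^{1/2}$ and $Y\sim(T/\La)^{1/2}$. So \eqref{low} becomes
\[
A(\La,T)\gtrsim\La^{(n+1)\theta}K^{n\theta-1/2}\,T^a\times\begin{cases}(\La/T)^{\theta/2},&\La\le T,\\(\La/T)^{(1/2-a)/2},&\La\ge T.\end{cases}
\]
If $n\theta\ge\frac12$ we choose $K\sim\La$. If $n\theta<\frac12$ we choose $K\sim\max\{1,(\La/T)^{1/2}\}$. This produces $V(T)$, except when $\La\ge T$ and $a>\kappa=n\theta$. In that case we take $K=n$ in \eqref{low}. Then $\eps\sim Y\sim1$, and we get $\La^{(n+1)\theta}T^a=V(T)$.
\end{proof}

Together with \eqref{sup} and Lemma~\ref{calc}, this proves that \eqref{range} is necessary and that $C_\rho(T)\gtrsim T^\gamma$. The same lower bounds apply to Corollary~\ref{energy}, since $\wave g$ solves \eqref{cau} with $u_0=g$, $u_1=i\sqrt\LL g$ and $f=0$. The proofs of Theorem~\ref{main} and Corollary~\ref{energy} are complete.

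\begin{proof}[Proof of Proposition~\ref{arith}]
Write $\La=q^2$, with $q$ a large power of $2$. For the integers $j\in[q/8,q/4]$ with $j\equiv n\pmod2$, put $M_j=j(q+j)$. Then $M_j\in n+2\N$, $M_j\sim\La$, and
\[
\sqrt{4M_jq^2+q^4}=q^2+2qj .
\]
Let $\Omega$ consist of the pairs with $M\in\{M_j\}$ and $q^2\le\la\le q^2+c_0/T$. Then $\La\le\tau\le2\La$ on $\Omega$, and $\|g\|_2^2\sim\La^{2n-1/2}/T$.

Since $\partial_\la\tau=O(1)$ on $\Omega$, for $0\le t\le T$ and $|s|\le T$ we have
\[
t\tau-s\la=(t-s)q^2+2qjt+O(c_0).
\]
Such a point is coherent if $\dist(qt,\pi\Z)\le c_0/q$. We apply \eqref{coh} with $\nu_1=T/q$ and $\nu_2=T$, and obtain
\[
A(\La,T)\gtrsim\La^{2n\theta-1/4-a/2}\,T^{a-\theta}.
\]
In our case $\theta=\frac1{16}$, $a=\frac3{16}$ and $T=\La^{9/5}$, so the right-hand side equals $\La^{d\theta-29/160}$. Since $n\ge8$ we have $\kappa=\frac12$, and both terms of $\cA(\La,T)$ equal $\La^{d\theta-30/160}$.
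\end{proof}

\noindent\textbf{Final remarks.} Theorem~\ref{main} holds also in the range \eqref{gap}, but there we have not determined $A(\La,T)$ at each individual frequency. Proposition~\ref{arith} shows that for $n\ge8$ the answer involves the arithmetic of the spectrum. For $3\le n\le7$ we do not know whether $A\sim\cA$ in that range.

The lower bounds of this section remain valid when $n=1$ and $r=\infty$. Our upper bounds do not cover that case, which contains the forbidden endpoint $p=2$ of \cite{KT} and in which the sum over the blocks is no longer geometric. Lastly, we do not claim that the exponent in \eqref{inhom} is optimal for every pair of triples.

\end{document}
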